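\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\la\lambda
\let\La\Lambda
\let\Om\Omega
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nn}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Orthogonality and integrality in extended superspace]
{Orthogonality and integrality of Jack and Macdonald polynomials
in extended superspace}
\author{Claude}
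\date{Autonomous unpublished manuscript}

\begin{abstract}
Macdonald polynomials are constructed in a superspace with any number $\Nn$ of
supersymmetries. They are orthogonal for both a combinatorial and an analytical
scalar product. Their norm and evaluation are computed, and their exact
denominator is shown to be a product of hook lengths. The last result is new
already for $\Nn=1$, where it proves the integrality conjecture of Desrosiers,
Lapointe and Mathieu for Jack superpolynomials, its $(q,t)$-analogue, and the
polynomiality of the $(q,t)$-Kostka coefficients in superspace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jack polynomials are unitriangular in the monomial basis and orthogonal in
two senses: for a combinatorial scalar product, which is diagonal on power sums,
and for an analytical one, given by an integral over the torus \cite{Mac}.
Their monomial coefficients are rational in a parameter $\alpha=1/\beta$. A
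single product of hook lengths turns all of these coefficients into polynomials
over $\Z$ \cite{KS}.

Desrosiers, Lapointe and Mathieu \cite{DLM} carried the first of these statements
to superspace, where each $x_i$ has an anticommuting partner $\theta_i$. Their
main theorem provides a unique family such that
\begin{equation}\label{old}
(1)\ \ P_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}\,m_\Om,\qquad
(2)\ \ \LL P_\La|P_\Om\RR\propto\delta_{\La\Om}\quad\text{or}\quad
(2')\ \ \langle P_\La|P_\Om\rangle\propto\delta_{\La\Om}.
\end{equation}
It says nothing about the denominators of the $c_{\La\Om}$. They conjectured a
hook formula for the lowest coefficient, and also that dividing by this
coefficient leaves polynomials in $\alpha$ over $\Z$ \cite[Section 6.3]{DLM}.

The first conjecture was proved in \cite{LLN}, and again in \cite{DLM2}, where
the order in (1) was sharpened. Blondeau-Fournier, Desrosiers, Lapointe and
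Mathieu found the $(q,t)$-version of \eqref{old} \cite{BDLM1,BDLM2}. Its norm and
evaluation were obtained in \cite{GL}. With two anticommuting partners per
variable, Alarie-V\'ezina, Lapointe and Mathieu \cite{ALM} constructed Jack
polynomials, outlined proofs of both orthogonality relations, and conjectured the
norm and the evaluation. Concha and Lapointe \cite{CL} proved combinatorial
orthogonality for the $m$-symmetric Macdonald polynomials. To our knowledge, the
integrality conjecture \cite[Conjecture 33]{DLM} and its $(q,t)$-version
\cite[Conjecture 3]{BDLM1} have remained open.

In this work each $x_i$ has $\Nn$ anticommuting partners, with $\Nn$ arbitrary,
and \eqref{old} is established with two parameters and exact denominators.
Superpartitions are written $\La=(a;\la)$. The hook products
$h_\La^\uparrow,h_\La^\downarrow$, the multiplicity factor $n_a(t)$ (equal to $1$
when $\Nn\le1$), and the basis $M_\Om$, which is a $t$-analogue of the augmented
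monomials, are defined in Section~\ref{s2}. The scalar products are defined in
Section~\ref{s3}.

\begin{theorem}\label{main}
For every $\Nn\geq0$ there is a unique family $\{P_\La\}$ of symmetric
superfunctions over $\mathbb Q(q,t)$ such that
\begin{gather*}
(1)\quad P_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}(q,t)\,m_\Om,\\
(2)\quad \LL P_\La|P_\Om\RR_{q,t}\propto\delta_{\La\Om}
\qquad\text{or}\qquad
(2')\quad \langle P_\La|P_\Om\rangle_{k,N}\propto\delta_{\La\Om}
\ \text{ for all }k,N.
\end{gather*}
It satisfies both $(2)$ and $(2')$. Moreover,
\begin{gather*}
(3)\quad \LL P_\La|P_\La\RR_{q,t}
=\frac{q^{|a|}t^{\inv(a)}}{n_a(t)}\,\frac{h^\uparrow_\La}{h^\downarrow_\La},\\
(4)\quad J_\La:=n_a(t)\,h_\La^\downarrow\,P_\La
=\sum_{\Om\le\La}C_{\La\Om}\,M_\Om\quad\text{with}\quad C_{\La\Om}\in\Z[q,t].
\end{gather*}
In particular, the monomial coefficients of $J_\La$ lie in $\Z[q,t]$. The lowest
coefficient $C_{\La\La_{\min}}$ is of the form $q^it^j$, and the $C_{\La\Om}$ have
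no common factor.
\end{theorem}

Let $h_\La^\downarrow(\alpha)$ be obtained from $h^\downarrow_\La$ by replacing
each factor $1-q^it^j$ with $i\alpha+j$, and let $\tilde m_\Om$ be the augmented
monomial.

\begin{theorem}\label{jack}
For every $\Nn\ge0$, the limit $P_\La^{(\alpha)}=\lim_{t\to1}P_\La(t^\alpha,t)$
exists. It is the unique family satisfying \eqref{old} for the limiting scalar
products, and
\begin{equation}\label{jackint}
n_a(1)\,h^\downarrow_\La(\alpha)\,P^{(\alpha)}_\La
=\tilde m_{\La_{\min}}+\sum_{\La_{\min}\ne\Om\le\La}
\tilde c_{\La\Om}(\alpha)\,\tilde m_\Om,
\qquad \tilde c_{\La\Om}\in\Z[\alpha].
\end{equation}
The poles of $P_\La^{(\alpha)}$ are therefore exactly the zeros of
$h_\La^\downarrow(\alpha)$, with the same multiplicities.
\end{theorem}

For $\Nn=1$, Theorem~\ref{jack} contains the main theorem of \cite{DLM} and
proves its integrality conjecture, while (4) proves \cite[Conjecture 3]{BDLM1}.
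For $\Nn=2$ we obtain the polynomials of \cite{ALM} together with a
$(q,t)$-deformation, and with proved norm and evaluation formulas.

Statements (1)--(3) are deduced from the results of \cite{Lap,CL} by partial
(anti)symmetrization. Statement (4) needs a further idea. Antisymmetrizing the
integral form of a non-symmetric polynomial gives $J_\La$ multiplied by unwanted
hook factors. These factors depend on the order in which the parts are listed, and
we show that no prime of $\Z[q,t]$ divides them for every order. The argument
needs both parameters: its analogue over $\Z[\alpha]$ breaks down at the rational
primes. This is why \eqref{jackint} is obtained as a limit.

Section~\ref{s2} fixes the notation and states the results that we quote.
Section~\ref{s3} introduces the scalar products. The polynomials are constructed
in Section~\ref{s4}, their combinatorial orthogonality is proved in
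Section~\ref{s5}, and their integrality in Section~\ref{s6}. The evaluation, the
lowest coefficient and the Jack limit are treated in Section~\ref{s7}.
Section~\ref{s8} concerns the Kostka coefficients.

\begin{remark}
Several tools are borrowed. Polynomials with prescribed symmetry go back to
\cite{BDF,Bar}, and their use as spin wave functions to \cite{TU}. The recursion
in Section~\ref{s6} and the use of a Hall--Littlewood lattice are due to Knop and
Sahi \cite{Kn,KS}. Integral forms in the $m$-symmetric case appear in
\cite{Lap,Goo}. Deducing evaluations from duality is Cherednik's method
\cite{Che}.
\end{remark}

\section{Notation and background}\label{s2}

\subsection{Extended superspace}
Attach anticommuting variables $\theta_i^1,\dots,\theta_i^\Nn$ to each $x_i$. A
superfunction is symmetric if it is invariant under simultaneous permutations of
all lower indices. A \emph{colour} is a subset $c\subseteq\{1,\dots,\Nn\}$, called
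even or odd according to $|c|$, and $\theta_i^c$ is the ordered product of the
$\theta_i^k$ with $k\in c$. Fix any total order $c_1<\dots<c_r<\emptyset$ on the
colours.

The \emph{sector} $(m_1,\dots,m_r)$ consists of the symmetric superfunctions in
each term of which exactly $m_k$ indices carry the colour $c_k$. Distinct sectors
are declared orthogonal, and we fix one from now on. Put $m=\sum m_k$ and cut
$\{1,\dots,m\}$ into consecutive \emph{blocks} $B_1,\dots,B_r$ of sizes
$m_1,\dots,m_r$. The block $B_k$ has the colour and the parity of $c_k$. Let $O$
be the set of pairs $i<j$ lying in a common odd block.

Let $R_m$ be the ring of functions over $\mathbb Q(q,t)$ that are polynomial in
$x_1,\dots,x_m$ and symmetric in $y=(x_{m+1},x_{m+2},\dots)$. An element of the
sector is determined by its coefficient of
$\prod_k\prod_{i\in B_k}\theta_i^{c_k}$, and we identify it with that coefficient.
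The sector then becomes the space $\mathscr P\subseteq R_m$ of functions that are
symmetric in each even block and antisymmetric in each odd block. In a given
degree, restriction to $N$ variables is injective for large $N$. We use this
without comment.

\subsection{Diagrams and hooks}
For a composition $b$, let $\inv(b)=\#\{i<j:b_i<b_j\}$. An \emph{$m$-partition}
is a pair $(b;\la)$, with $b\in\Z_{\ge0}^m$ and $\la$ a partition. Its diagram is
that of the partition $b\cup\la$, with a circle labelled $i$ placed at the end of
a row of length $b_i$. Among rows of equal length, the circled ones come first, by
increasing label. If the circle $i$ lies in row $\rho(i)$, we set
\[
\bar b_i=q^{b_i}t^{1-\rho(i)}.
\]
Circles are not counted in the arm and leg of a cell $s$. Define
\begin{align*}
h^\uparrow(s,k)&=1-q^{\arm(s)+1}t^{\leg(s)+k},\\
h^\downarrow(s,k)&=\begin{cases}
1-q^{\arm(s)+1}t^{\leg(s)+k+1}&\text{if the row of $s$ is circled},\\
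1-q^{\arm(s)}t^{\leg(s)+1}&\text{otherwise}.\end{cases}
\end{align*}
If the row of $s$ ends with the circle $i$, let $w(s)$ be the number of circles in
the column of $s$ with label less than $i$. If the row is not circled, let $w(s)$
count all circles in that column. Put
\[
c_{b;\la}=\prod_s h^\downarrow(s,w(s)),\qquad
c'_{b;\la}=\prod_s h^\uparrow(s,w(s)).
\]

A \emph{superpartition} is an $m$-partition $\La=(a;\la)$ in which $a$ decreases
weakly on each even block and strictly on each odd block. An \emph{arrangement} of
$a$ is obtained by permuting entries inside the blocks. We write $\tilde a$ for
the arrangement that is weakly increasing on every block. Circles have the colour
of their block, rows have the colour of their circle, and uncircled rows have
colour $\emptyset$.

Let $\La^{[k]}$ be the partition obtained by turning the circles of colours
$c_1,\dots,c_k$ into cells and erasing the others. Put $\La^*=\La^{[0]}$ and
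$\La^\circledast=\La^{[r]}$. As in \cite{DLM2,ALM}, $\Om\le\La$ means that
$\Om^{[k]}\le\La^{[k]}$ in the dominance order for all $k$.

Let $a^0$ be $(m_k-1,\dots,1,0)$ on each odd block $B_k$ and zero on the even
blocks. Set
\[
\La_0=(a^0;\emptyset),\qquad d=|a|+|\la|-|O|,\qquad \La_{\min}=(a^0;1^d).
\]

Call a cell \emph{fermionic} if its row and its column contain circles of the same
odd colour, and let $\mathcal B\La$ be the set of the other cells. For a cell $s$
in a row of colour $c$, let $u(s)$ and $v(s)$ count the circles in its column of
colour $<c$ and $\le c$ respectively. The hook products of Theorem~\ref{main} are
\[
h^\uparrow_\La=\prod_{s\in\mathcal B\La}h^\uparrow(s,u(s)),\qquad
h^\downarrow_\La=\prod_{s\in\mathcal B\La}h^\downarrow(s,v(s)).
\]
For $\Nn=1$ they are those of \cite{BDLM1}.

The fermionic cells are indexed by $O$: the pair $(i,j)$ gives the cell in the row
of the circle $i$ and the column of the circle $j$. Hence $|\mathcal B\La|=d$.
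For this cell, $\arm+1=a_i-a_j$, $\leg+u=\rho(j)-\rho(i)-1$ and $v=u+1$. Now $w=u$
in the diagram of $(a;\la)$, while $w=v$ on the circled rows of $(\tilde a;\la)$.
With $\delta_{ij}=\bar a_i/\bar a_j$, we obtain
\begin{equation}\label{hooks}
c_{\tilde a;\la}=h_\La^\downarrow\prod_{O}(1-t\delta_{ij}),\qquad
c'_{a;\la}=h_\La^\uparrow\,G_\La,\qquad G_\La:=\prod_O(1-\delta_{ij}/t).
\end{equation}
Each factor of $G_\La$ has the form $1-q^it^j$ with $i\ge1$ and $j\ge0$.

\subsection{Hecke operators and bases}
Let $s_i$ exchange $x_i$ and $x_{i+1}$. The operators
\[
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)
\]
satisfy the braid relations and $(T_i-t)(T_i+1)=0$, and they commute with
multiplication by $s_i$-invariant functions. For an interval $B$, put
\[
U_B^+=\sum_{w\in S_B}T_w,\qquad U_B^-=\sum_{w\in S_B}(-t)^{-\ell(w)}T_w,
\]
and let $A_B$ be the ordinary antisymmetrizer. Define
\[
\Pi=\prod_{B\text{ even}}U^+_B\prod_{B\text{ odd}}A_B,\qquad
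U=\prod_{B\text{ even}}U^+_B\prod_{B\text{ odd}}U^-_B,\qquad
\cS=U^+_{\{m+1,\dots,N\}}.
\]
Then $\Pi R_m=\mathscr P$. We have $\Pi T_i=t\Pi$ if $i,i+1$ lie in an even block,
and $\Pi T_i=-\Pi$ if they lie in an odd block. By \cite[(2.26)]{Mar},
\begin{equation}\label{hat}
Uf=\widehat{\Pi f},\qquad\text{where}\quad
\hat g:=g\prod_{O}\frac{x_i-x_j/t}{x_i-x_j}.
\end{equation}

Let $[k]!=\prod_{i=1}^k(1-t^i)/(1-t)$. Let $n_\la(t)$ be the product of the $[k]!$
over the multiplicities $k$ of the nonzero parts of $\la$. Let $n_a(t)$ be the
same product over the multiplicities of the entries of $a$ within each block,
zeros included. For $\Om=(a;\mu)$, define
\[
\tilde m_\Om=n_\mu(1)\,m_\mu(y)\,\Pi x^a\big|_{t=1},\qquad
m_\Om=\frac{\tilde m_\Om}{n_a(1)\,n_\mu(1)},\qquad
M_\Om=Q_\mu(y;t)\,\Pi x^a .
\]
Here $Q_\mu=(1-t)^{\ell(\mu)}n_\mu(t)P_\mu$ is the Hall--Littlewood function
\cite[Chapter III]{Mac}. For $\kappa$ weakly decreasing, $U_B^+x^\kappa$ is
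$P_\kappa(x_B;t)$ times the product of the $[k]!$ over all multiplicities in
$\kappa$. Consequently, with coefficients in $\Z[t]$,
\begin{equation}\label{Mtri}
\begin{split}
m_\mu(y)\,\Pi x^a&=n_a(t)\,m_\Om+\text{lower terms},\\
M_\Om&=(1-t)^{\ell(\mu)}n_\mu(t)\,n_a(t)\,m_\Om+\text{lower terms},
\end{split}
\end{equation}
and $(1-t)^{-\ell(\mu)}M_\Om\to\tilde m_\Om$ as $t\to1$.

\begin{lemma}\label{straight}
If $b$ has a repeated entry in an odd block, then $\Pi x^b=0$. Otherwise $b$ is an
arrangement of some $a$, and
\[
\Pi x^b=(-1)^it^j\,\Pi x^a+\sum_{a'}k_{a'}\,\Pi x^{a'},\qquad k_{a'}\in\Z[t].
\]
Here $i$ and $j$ count the inversions of $b$ inside odd and even blocks, and each
$a'\neq a$ is dominated by $a$ block by block. In particular $(a';\mu)<(a;\mu)$
for every $\mu$.
\end{lemma}
\begin{proof}
The assertion is clear on odd blocks. If $b_k>b_{k+1}$ inside an even block, then
$T_kx^b-x^{s_kb}$ is a $\Z[t]$-combination of monomials whose sorted exponent on
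that block is strictly smaller in dominance. Apply $\Pi T_k=t\Pi$, and use
induction on dominance and on the number of inversions.
\end{proof}

\subsection{Non-symmetric and $m$-symmetric polynomials}
A composition $\eta$ with $N$ entries is regarded as the $N$-partition
$(\eta;\emptyset)$, which defines $\bar\eta_i$ and $c_\eta$. Let $E_\eta$ be the
monic non-symmetric Macdonald polynomial in the conventions of
\cite{Mar,BDLM2,CL}. Put
\[
F_\eta=c_\eta E_\eta,\qquad \cF_\eta=t^{-\inv(\eta)}F_\eta,\qquad
\ev_\eta f=f(1/\bar\eta_1,\dots,1/\bar\eta_N).
\]
We use the following standard facts \cite{Che,Mac2,Mar}.

\begin{enumerate}
\item[(E1)] Let $\delta=\bar\eta_i/\bar\eta_{i+1}$. Then
$T_iE_\eta=\frac{(1-t)\delta}{1-\delta}E_\eta+\gamma E_{s_i\eta}$. Here $\gamma=t$
if $\eta_i<\eta_{i+1}$, and $\gamma=(1-t\delta)(1-\delta/t)/(1-\delta)^2$ if
$\eta_i\ge\eta_{i+1}$. (For equal entries, $\delta=t$ and $T_iE_\eta=tE_\eta$.)
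\item[(E2)] For $\Phi\nu=(\nu_2,\dots,\nu_N,\nu_1+1)$, one has
$F_{\Phi\nu}=t^{1-\rho(1)}(1-qt^N\bar\nu_1)\,T_{N-1}\cdots T_1x_1F_\nu$, where
$\rho(1)$ refers to $\nu$.
\item[(E3)] $F_{(\eta,0)}(x_1,\dots,x_N,0)=F_\eta$. A composition with $n$
entries, padded with zeros, thus defines $F_\eta\in R_n$. Its monomial
coefficients lie in $\Z[q,t]$ \cite{Kn,Sa,HHL}.
\item[(E4)] $\ev_\zeta(E_\eta)/\ev_0(E_\eta)$ is symmetric in $\eta$ and $\zeta$.
\item[(E5)] For $t=q^k$, with $k$ a positive integer, the $E_\eta$ are orthogonal
for the form $\mathrm{C.T.}[f\,\bar g\,W]$. Here
$W=\prod_{i<j}(x_i/x_j;q)_k(qx_j/x_i;q)_k$, and the bar inverts $q$ and the $x_i$.
\item[(E6)] For $\alpha>0$, $q=t^\alpha$ and $t\to1$, the $E_\eta$ tend to the
non-symmetric Jack polynomials. These are orthogonal on the torus for the weight
$\prod_{i<j}|x_i-x_j|^{2/\alpha}$ \cite{Op}.
\end{enumerate}

If $\eta_i>\eta_{i+1}$, exchanging the labels $i$ and $i+1$ alters a single hook,
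and $c_{s_i\eta}/c_\eta=(1-t\delta)/(1-\delta)$. All cases of (E1) therefore merge
into
\begin{equation}\label{exch}
\bigl((1-\delta)T_i-(1-t)\delta\bigr)\cF_\eta=(t-\delta)\,\cF_{s_i\eta}.
\end{equation}
Applying on the left an operator $X$ gives
\begin{equation}\label{two}
X\cF_{s_i\eta}=\begin{cases}X\cF_\eta&\text{if }XT_i=tX,\\[2pt]
\dfrac{\bar\eta_{i+1}-t\bar\eta_i}{\bar\eta_i-t\bar\eta_{i+1}}\,X\cF_\eta
&\text{if }XT_i=-X\text{ and }\eta_i\ne\eta_{i+1}.\end{cases}
\end{equation}

Write $\ell=\ell(\la)$ and $\tau=(0^{N-m-\ell},\la_\ell,\dots,\la_1)$. The
$m$-symmetric Macdonald polynomial $\sP_{b;\la}\in R_m$ is given in $N\ge m+\ell$
variables by
\begin{equation}\label{msym}
\sP_{b;\la}=\frac{\cS E_{(b,\tau)}}{t^{\inv(\tau)}\,[N-m-\ell]!\,n_\la(t)},
\end{equation}
and it vanishes in fewer variables \cite{Lap}. We put
$\sJ_{b;\la}=c_{b;\la}\sP_{b;\la}$.

Let $H_b=E_b|_{q=0}$, a polynomial in $x_1,\dots,x_m$. It equals $x^b$ when $b$ is
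weakly decreasing. It satisfies $T_iH_b=H_{s_ib}$ if $b_i>b_{i+1}$, and
$T_iH_b=tH_b$ if $b_i=b_{i+1}$. With $p_\la$ taken in all the variables, the
$H_bp_\la$ form a basis of $R_m$. Define $\langle\,,\rangle_m$ by making this
basis orthogonal, with
\[
\langle H_bp_\la,H_bp_\la\rangle_m=q^{|b|}t^{\inv(b)}z_\la(q,t),\qquad
z_\la(q,t)=z_\la\prod_i\frac{1-q^{\la_i}}{1-t^{\la_i}}.
\]

\begin{proposition}[\cite{Lap,CL}]\label{CL}
The difference $\sP_{b;\la}-x^bm_\la(y)$ is a combination of the $x^{b'}m_\mu(y)$
with $(b';\mu)\ne(b;\la)$ and
\[
(b'+1^i)\cup\mu\le(b+1^i)\cup\la\qquad\text{for }0\le i\le m,
\]
where $+1^i$ adds one to the first $i$ entries. The $\sP_{b;\la}$ are orthogonal
for $\langle\,,\rangle_m$, with squared norm
$q^{|b|}t^{\inv(b)}c'_{b;\la}/c_{b;\la}$.
\end{proposition}

\section{Two-parameter scalar products in extended superspace}\label{s3}

For $\La=(a;\la)$, let $p_\La=n_a(t)^{-1}p_\la\,\Pi H_a$. These functions span
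$\mathscr P$, since each $\Pi H_b$ is zero or a multiple of some $\Pi H_a$. They
are independent, because the $UH_a$ involve disjoint nonempty sets of $H_b$. The
\emph{combinatorial} scalar product is
\begin{equation}\label{comb}
\LL p_\La|p_\Om\RR_{q,t}
=\delta_{\La\Om}\,\frac{q^{|a|}t^{\inv(a)}z_\la(q,t)}{n_a(t)}.
\end{equation}
The \emph{analytical} scalar product, for $t=q^k$ with $k\geq 1$ and $N\ge m$
variables, is
\[
\langle f|g\rangle_{k,N}=\mathrm{C.T.}\bigl[\hat f\;\overline{\hat g}\;W\bigr].
\]

When $\Nn=1$, $p_\La$ is the usual product
$\tilde p_{a_1}\cdots\tilde p_{a_m}p_\la$ with $\tilde p_n=\sum\theta_ix_i^n$, and
\eqref{comb} is the product of \cite{BDLM2} up to a global sign.

In the Jack limit, $p_\La$ becomes $m_{(a;\emptyset)}p_\la$ and its squared norm
becomes $\alpha^{\ell(\la)}z_\la/n_a(1)$. The analytical product becomes the
integral of $f\bar g\prod_{i<j}|x_i-x_j|^{2/\alpha}$ over the torus. For $\Nn=1$
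these are the two products of \cite{DLM}, up to constants depending on the sector.

\begin{lemma}\label{transfer}
For $f,g\in R_m$, one has $\LL\Pi f|\Pi g\RR_{q,t}=\langle Uf,g\rangle_m$.
\end{lemma}
\begin{proof}
If $b_i>b_{i+1}$, then $T_iH_b=H_{s_ib}$ and $T_iH_{s_ib}=(t-1)H_{s_ib}+tH_b$,
while $\inv(s_ib)=\inv(b)+1$. So $T_1,\dots,T_{m-1}$ are self-adjoint, and hence
so is $U$. By \eqref{hat}, $U$ and $\Pi$ have the same kernel. The right-hand side
therefore depends only on $\Pi f$ and $\Pi g$, and we may take $f=H_ap_\la$ and
$g=H_{a'}p_\mu$ for superpartitions $(a;\la)$ and $(a';\mu)$. The coefficient of
$H_{a'}$ in $UH_a$ is $\delta_{aa'}n_a(t)$, as only the stabilizer of $a$
contributes. Both sides then equal
$\delta_{aa'}\delta_{\la\mu}\,n_a(t)q^{|a|}t^{\inv(a)}z_\la(q,t)$.
\end{proof}

\section{Macdonald polynomials in extended superspace: analytical
characterization}\label{s4}

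Let $\iota$ be the number of inversions of $\tilde a$ inside even blocks, so that
$\inv(\tilde a)=\inv(a)+|O|+\iota$. We define
\begin{equation}\label{def}
P_\La=\frac{(-1)^{|O|}}{t^{\iota}\,n_a(t)}\;\Pi\,\sP_{\tilde a;\la}.
\end{equation}
By (E6) and \eqref{msym}, the Jack limit $P_\La^{(\alpha)}$ exists for every
$\alpha>0$.

\begin{proposition}\label{analytic}
The $P_\La$ form the unique family satisfying $(1)$ and $(2')$.
\end{proposition}
\begin{proof}
Let $x^bm_\mu(y)$ occur in $\sP_{\tilde a;\la}$ with $\Pi x^b\ne0$, and let $\Om$
be the superpartition obtained by sorting the blocks of $(b;\mu)$. Taking
$i=m_1+\dots+m_k$ in Proposition~\ref{CL} gives $\Om\le\La$.

Suppose that $\Om=\La$ but $b\ne\tilde a$, and let $i$ be the first index at which
they differ. Then $b_i>\tilde a_i$, while
$(b+1^{i-1})\cup\la=(\tilde a+1^{i-1})\cup\la$. It follows that
$(b+1^i)\cup\la>(\tilde a+1^i)\cup\la$, a contradiction. So only the leading
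monomial contributes to $m_\La$. Lemma~\ref{straight} and \eqref{Mtri} now give
(1).

By \eqref{hat}, \eqref{msym} and (E1), $\hat P_\La$ in $N$ variables is a
combination of the $E_\eta$, where $\eta$ is obtained from $(a,\tau)$ by permuting
inside the blocks and inside $\tau$. These sets of compositions are disjoint for
distinct $\La$. No denominator vanishes at $t=q^k$, so (E5) gives $(2')$.

If $N\ge m+\ell(\la)$, then $\langle P_\La|P_\La\rangle_{k,N}\ne0$, because it
tends to the positive squared norm of $P^{(1/k)}_\La$ as $q\to1$. Given another
unitriangular orthogonal family $P'_\La$, write
$P'_\La=P_\La+\sum_{\Om<\La}k_\Om P_\Om$. By induction $P'_\Om=P_\Om$ for
$\Om<\La$. Pairing with $P_\Om$, for $N$ large, shows that $k_\Om$ vanishes at
$t=q^k$ for infinitely many $k$. Hence $k_\Om=0$.
\end{proof}

We next compare the various ways of producing $P_\La$ from non-symmetric
polynomials.

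\begin{lemma}\label{tail}
Let $\eta=(b,\la,0^{N-m-\ell})$. Let
$\kappa_N=\prod_\rho(1-q^{k_\rho}t^{N+1-\rho})$, where $\rho$ runs over the $\ell$
nonempty uncircled rows of $(b;\la)$ and $k_\rho$ is the length of row $\rho$.
Then
\[
\frac{(1-t)^\ell}{[N-m-\ell]!}\,\cS F_\eta=\kappa_N\,\sJ_{b;\la}.
\]
\end{lemma}
\begin{proof}
By \eqref{two}, $\cS F_\eta=t^{-\inv(\tau)}\cS F_{(b,\tau)}$. In view of
\eqref{msym}, we must show that
\[
(1-t)^\ell n_\la(t)\,c_{(b,\tau)}=\kappa_N\,c_{b;\la}.
\]
Rows labelled $1,\dots,m$ have the same hooks in both diagrams. Let $\rho$ be a
row of $(b,\tau)$ with a label larger than $m$. Every shorter row has a smaller
label. At the cell $(\rho,j)$, the number $\leg+w$ therefore counts the rows below
$\rho$ of length at least $j-1$. For $j=1$ the hook is $1-q^{k_\rho}t^{N+1-\rho}$.
For $j\ge2$ it is the hook of $(\rho,j-1)$ in $(b;\la)$. What remains of
$c_{b;\la}$ are the hooks of the last cells of the uncircled rows, and their
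product is $(1-t)^\ell n_\la(t)$.
\end{proof}

\begin{proposition}\label{key}
One has $\Pi\,\sJ_{a;\la}=G_\La J_\La$. More generally, for every arrangement $b$
of $a$,
\begin{equation}\label{all}
\Pi\,\sJ_{b;\la}=t^{\inv(b)-\inv(a)}\,\frac{D(b)}{D(a)}\,G_\La J_\La,
\qquad D(b):=\prod_{(i,j)\in O}(\bar b_i-t\bar b_j).
\end{equation}
The ratio $G_\La/D(a)$ is, up to sign, a Laurent monomial in $q$ and $t$.
\end{proposition}
\begin{proof}
In Lemma~\ref{tail}, neither $\kappa_N$ nor $\inv(\eta)-\inv(b)$ depends on the
arrangement, and $\cS$ commutes with $T_1,\dots,T_{m-1}$. So \eqref{two} applies
to $t^{-\inv(b)}\sJ_{b;\la}$, with $X=\Pi$. Exchanging two distinct adjacent
entries of $b$ exchanges the corresponding $\bar b_i$ and fixes the others. It
follows that $t^{-\inv(b)}\Pi\,\sJ_{b;\la}/D(b)$ is independent of $b$.

For $b=\tilde a$, equations \eqref{hooks} and \eqref{def} give
\[
\Pi\,\sJ_{\tilde a;\la}=(-1)^{|O|}t^\iota\prod_O(1-t\delta_{ij})\,J_\La .
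\]
Since $D(a)/D(\tilde a)=\prod_O(\delta_{ij}-t)/(1-t\delta_{ij})$, we get
$\Pi\,\sJ_{a;\la}=\prod_O(1-\delta_{ij}/t)\,J_\La$, and \eqref{all} follows.
Finally, $D(a)=G_\La\prod_O(-t\bar a_j)$.
\end{proof}

\section{Combinatorial orthogonality}\label{s5}

\begin{theorem}\label{ortho}
The $P_\La$ form the unique family satisfying $(1)$ and $(2)$. Their norm is given
by $(3)$.
\end{theorem}
\begin{proof}
By \eqref{msym}, the $\sP_{b;\la}$ obey (E1) for $i<m$. Hence
$U\sP_{\tilde a;\la}$ is a combination of the $\sP_{b;\la}$ with $b$ an
arrangement of $a$. Lemma~\ref{transfer} and Proposition~\ref{CL} give (2).

We claim that $\sP_{a;\la}$ has coefficient $1$ in $\hat P_\La$. In
$U\sP_{\tilde a;\la}$, the stabilizer of $\tilde a$ contributes the factor
$n_a(t)$. Among the minimal coset representatives, only the longest one can
produce $\sP_{a;\la}$. It has length $\iota+|O|$ and coefficient $(-t)^{-|O|}$ in
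$U$, and by (E1) each of its steps contributes a factor $t$. The total is
$(-1)^{|O|}t^\iota n_a(t)$, which proves the claim.

Therefore
\[
\LL P_\La|\Pi\,\sJ_{a;\la}\RR_{q,t}=\langle\hat P_\La,\sJ_{a;\la}\rangle_m
=q^{|a|}t^{\inv(a)}c'_{a;\la}=q^{|a|}t^{\inv(a)}h^\uparrow_\La G_\La .
\]
By Proposition~\ref{key}, the left-hand side is
$G_\La\,n_a(t)\,h^\downarrow_\La\LL P_\La|P_\La\RR_{q,t}$. This proves (3). The
norms are nonzero, so uniqueness follows as in Proposition~\ref{analytic}.
\end{proof}

\section{Integrality}\label{s6}

The ring $\Z[q,t]$ is factorial. A rational function thus belongs to it as soon as
no irreducible element divides its reduced denominator.

\begin{lemma}\label{prime}
Let $\pi$ be an irreducible factor of $1-q^it^j$ in $\Z[q,t]$, where $i\ge1$ and
$j\ge0$. In the fraction field $\mathbb F_\pi$ of $\Z[q,t]/(\pi)$, the elements
$q$ and $t$ are nonzero, and $t$ is not a root of unity.
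\end{lemma}
\begin{proof}
As a polynomial in $q$, the binomial has constant term $1$. So $\pi$ is not
$\pm q$, and it does not lie in $\Z[t]$. In particular it divides neither $t$ nor
any $1-t^k$ with $k\geq1$.
\end{proof}

Let $\sum_kQ_kz^k=\prod_{i\ge1}(1-tx_iz)/(1-x_iz)$, and put
\[
L_n=\Z[q,t][x_1,\dots,x_n][Q_1,Q_2,\dots]\subset R_n .
\]
Then $L_{n-1}\subset L_n$, and $T_1,\dots,T_{n-1}$ preserve $L_n$. The ring $L_n$
is unchanged if the $Q_k$ are taken in $x_{n+1},x_{n+2},\dots$ only. By
\cite[III.2]{Mac}, it is thus free over $\Z[q,t]$ with basis
$x^bQ_\mu(x_{n+1},\dots;t)$. Lemma~\ref{straight} and \eqref{Mtri} then give
\begin{equation}\label{lattice}
\Pi L_m=\bigoplus_\Om\Z[q,t]\,M_\Om .
\end{equation}

The next proposition is a variant of Knop's theorem \cite{Kn}. We prove it in the
form that we need.

\begin{proposition}\label{knop}
For every $m$-partition, $\sJ_{b;\la}\in L_m$.
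\end{proposition}
\begin{proof}
Work in a large number $N$ of variables, and let
\[
\sigma_n=(1-t)(1+T_n+T_{n+1}T_n+\dots+T_{N-1}\cdots T_n),
\]
so that $(1-t)U^+_{\{n,\dots,N\}}=\sigma_nU^+_{\{n+1,\dots,N\}}$. We have
$\sigma_n1=1-t^{N-n+1}$, and $\sigma_nx_n^k=Q_k(x_n,\dots,x_N;t)$ for $k\ge1$.
Since $\sigma_n$ commutes with $x_1,\dots,x_{n-1}$ and with the $Q_k$, it maps
$L_n$ into $L_{n-1}$.

We first show, by induction on $|\eta|$, that $F_\eta\in L_n[t^{-1}]$ when $\eta$
has $n$ entries. The case $\eta=0$ is trivial, and we may assume $\eta_n>0$. Put
$\nu=(\eta_n-1,\eta_1,\dots,\eta_{n-1})$ and
\[
f_n=t^{1-\rho(1)}T_{n-1}\cdots T_1x_1F_\nu\in L_n[t^{-1}],\qquad
f_{j+1}=T_jf_j,\qquad \delta_j=t^j\bar\eta_n=qt^j\bar\nu_1 ,
\]
where $\rho(1)$ refers to $\nu$. For $n\le j\le N$, let $\eta^j$ be obtained from
$(\eta,0^{N-n})$ by moving $\eta_n$ to position $j$. We claim that
\begin{equation}\label{fuse}
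F_{\eta^j}=(1-\delta_j)f_j+(1-t)\,\delta_{j-1}\sum_{k>j}f_k .
\end{equation}
For $j=N$ this is (E2). Relation \eqref{exch} for $\eta^{j+1}$, in which
$\delta=1/\delta_j$, reads
\[
X_jF_{\eta^{j+1}}=t(1-t\delta_j)F_{\eta^j},\qquad X_j=(1-\delta_j)T_j+1-t .
\]
The quadratic relation gives $X_jf_{j+1}=t(1-\delta_j)f_j+(1-t)\delta_jf_{j+1}$.
For $k>j+1$, the braid relations and the symmetry of $f_n$ in $x_{n+1},\dots,x_N$
give $T_jf_k=tf_k$, so that $X_jf_k=(1-t\delta_j)f_k$. Hence \eqref{fuse} for
$j+1$ implies \eqref{fuse} for $j$. At $j=n$ it becomes
\[
F_\eta=(1-\delta_{n-1})f_n+\delta_{n-1}\,\sigma_nf_n\in L_n[t^{-1}],
\]
which completes the induction.

Lemma~\ref{tail} can now be written as
\[
\kappa_N\,\sJ_{b;\la}=\sigma_{m+1}\cdots\sigma_{m+\ell}\,F_{(b,\la)}
\in L_m[t^{-1}].
\]
By (E3), this function has monomial coefficients in $\Z[q,t]$. The transition
matrix between the $Q_\mu$ and the $m_\mu$ is triangular over $\Z[t]$, with
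diagonal entries prime to $t$. So $\kappa_N\sJ_{b;\la}\in L_m$ for all large $N$.

The coordinates of $\sJ_{b;\la}$ do not depend on $N$. By Lemma~\ref{prime}, a
given irreducible element divides a given factor $1-q^{k_\rho}t^{N+1-\rho}$ of
$\kappa_N$ for at most one $N$. It thus fails to divide some $\kappa_N$, and
cannot occur in a denominator.
\end{proof}

\begin{theorem}\label{integral}
The coefficients $C_{\La\Om}$ in $(4)$ belong to $\Z[q,t]$.
\end{theorem}
\begin{proof}
Only $\Om\le\La$ occur, by (1) and \eqref{Mtri}. By Proposition~\ref{knop} and
\eqref{lattice}, the left-hand side of \eqref{all} has coordinates in $\Z[q,t]$
for every arrangement $b$. Taking $b=a$ shows that $G_\La C_{\La\Om}\in\Z[q,t]$.
It remains to exclude each irreducible factor $\pi$ of $G_\La$ from the
denominator of $C_{\La\Om}$.

Lemma~\ref{prime} applies to $\pi$. On each odd block, draw an arrow $i\to j$
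whenever $\bar a_i=t\,\bar a_j$ in $\mathbb F_\pi$. An oriented cycle of length
$k$ would force $t^k=1$ in $\mathbb F_\pi$, so there is none. We can therefore
reorder each odd block so that every arrow goes from a later position to an
earlier one. Let $b$ be the resulting arrangement.

The entries of an odd block are distinct, so reordering them permutes the
$\bar a_i$ in the same way. Thus $\bar b_i\ne t\,\bar b_j$ in $\mathbb F_\pi$ for
all $(i,j)\in O$, which means that $D(b)\ne0$ in $\mathbb F_\pi$. By
Proposition~\ref{key}, $D(b)C_{\La\Om}$ is a Laurent polynomial over $\Z$. Since
$\pi$ divides neither $q$ nor $t$, it does not divide the denominator of
$C_{\La\Om}$.
\end{proof}

\section{Further properties}\label{s7}

\subsection{Evaluation}
The superpartition $\La_0$ is the only one of its degree, and all its cells are
fermionic. Hence
\[
J_{\La_0}=\Pi x^{a^0}=n_{a^0}(t)\prod_O(x_i-x_j),
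\]
which divides every $f\in\mathscr P$. With $\nu=(a^0,0^{N-m})$, put
$\mathcal E_N(f)=\ev_\nu(f/J_{\La_0})$. We write $\doteq$ for equality up to a
factor $q^it^j$, where $i,j\in\Z$ are independent of $N$.

\begin{proposition}\label{eval}
For $N\ge m+\ell(\la)$,
\[
\mathcal E_N(J_\La)\doteq\prod_{(i,j)\in\La^\circledast/\La_0^\circledast}
\bigl(1-q^{j-1}t^{N+1-i}\bigr).
\]
\end{proposition}
\begin{proof}
Let $e_\eta=\ev_0\cF_\eta$. As $\ev_0T_i=t\ev_0$, equation \eqref{two} shows that
$e_\eta$ depends only on the sorted partition $\eta^+$. For any $\zeta$ we have
$\inv(\Phi\zeta)-\inv(\zeta)=N+1-2\rho(1)$, so (E2) gives
\[
e_\eta=\prod_{(i,j)\in\eta^+}t^{i-1}\bigl(1-q^jt^{N+1-i}\bigr).
\]

Define a bilinear form by $[f,\cF_\zeta]=e_\zeta\ev_\zeta f$. It is symmetric by
(E4). With $\delta=\bar\zeta_i/\bar\zeta_{i+1}$, the definition of $T_i$ gives
\[
\ev_\zeta T_if=\frac{(1-t)\delta}{1-\delta}\,\ev_\zeta f
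+\frac{t-\delta}{1-\delta}\,\ev_{s_i\zeta}f .
\]
Comparison with \eqref{exch} shows that each $T_i$ is self-adjoint, and so is
$U\cS$. For $\eta=(a,\la,0^{N-m-\ell})$, we obtain
\[
e_\nu\,\ev_\nu(U\cS F_\eta)\doteq e_\eta\,\ev_\eta(U\cS F_\nu).
\]
By Lemma~\ref{tail} and Proposition~\ref{key},
\[
U\cS F_\eta=\frac{[N-m-\ell]!}{(1-t)^\ell}\,\kappa_NG_\La\hat J_\La,\qquad
U\cS F_\nu=[N-m]!\,G_{\La_0}\hat J_{\La_0}.
\]
From $\hat J_{\La_0}=n_{a^0}(t)\prod_O(x_i-x_j/t)$ we get
\[
\ev_\eta\hat J_{\La_0}\doteq n_{a^0}(t)\,G_\La,\qquad
\ev_\nu\hat J_\La\doteq n_{a^0}(t)\,G_{\La_0}\,\mathcal E_N(J_\La).
\]
After cancellation,
\[
\mathcal E_N(J_\La)\doteq\frac{e_\eta}{\kappa_N\,e_\nu}
\prod_{i=m+1}^{m+\ell}\bigl(1-t^{N+1-i}\bigr).
\]
Finally, $e_\eta\kappa_N^{-1}\prod_{i=1}^{m+\ell}(1-t^{N+1-i})$ is, in the sense
of $\doteq$, the product of $1-q^{j-1}t^{N+1-i}$ over $\La^\circledast$. Divide by
the same identity for $\La_0$, noting that
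$\La_0^\circledast\subseteq\La^\circledast$.
\end{proof}

\subsection{Normalization}

\begin{corollary}\label{cmin}
The coefficient $C_{\La\La_{\min}}$ is of the form $q^it^j$, and the $C_{\La\Om}$
have no common factor in $\Z[q,t]$.
\end{corollary}
\begin{proof}
Put $z=t^N$. For $\Om=(a';\mu)$, \cite[III.2, Example 1]{Mac} gives
\[
\mathcal E_N(M_\Om)\doteq\ev_\nu\Bigl(\frac{\Pi x^{a'}}{\Pi x^{a^0}}\Bigr)
\prod_{i=1}^{\ell(\mu)}\bigl(1-zt^{1-m-i}\bigr),
\]
and the first factor does not depend on $N$. If $\Om$ has the degree of $\La$,
then $\ell(\mu)\le|\mu|\le d$, with equality throughout only for $\Om=\La_{\min}$.
The skew diagram in Proposition~\ref{eval} has $d$ cells.

Apply $\mathcal E_N$ to (4). We obtain an identity between polynomials in $z$,
since it holds for all large $N$. Comparing the coefficients of $z^d$ gives
$C_{\La\La_{\min}}\doteq1$. A common factor would thus be a monomial. But
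$C_{\La\La}=h^\downarrow_\La/\bigl((1-t)^\ell n_\la(t)\bigr)$ has constant term
$1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The Jack limit}

\begin{proof}[Proof of Theorem~\ref{jack}]
Conditions (1), (2) and the norm (3) pass to the limit, and the limiting norm is
nonzero. Condition $(2')$ follows from (E6), by the disjointness argument of
Proposition~\ref{analytic}. Uniqueness follows as before.

Let $q=t^\alpha$ with $\alpha>0$. As $t\to1$, the function $(1-t)^{-d}J_\La$ tends
to the left-hand side of \eqref{jackint}. For $\Om=(a';\mu)$, the functions
$(1-t)^{-\ell(\mu)}M_\Om$ tend to the basis $\tilde m_\Om$. Hence the limit
\[
\tilde c_{\La\Om}(\alpha)=\lim_{t\to1}
\frac{C_{\La\Om}(t^\alpha,t)}{(1-t)^{d-\ell(\mu)}}
\]
exists for every $\alpha>0$, and it is the coefficient of $\tilde m_\Om$.

By Theorem~\ref{integral}, we can write $C_{\La\Om}=\sum_k\phi_k(1-q,1-t)$, with
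$\phi_k$ a homogeneous polynomial of degree $k$ over $\Z$. If $\phi_k$ is the
first nonzero term, then $C_{\La\Om}(t^\alpha,t)\sim\phi_k(\alpha,1)(1-t)^k$ for
all but finitely many $\alpha$. The existence of the limit forces
$k\ge d-\ell(\mu)$. Therefore
\[
\tilde c_{\La\Om}(\alpha)=\phi_{d-\ell(\mu)}(\alpha,1)\in\Z[\alpha].
\]
For $\Om=\La_{\min}$ this is $C_{\La\La_{\min}}(1,1)$, which equals $1$ by
Corollary~\ref{cmin}.
\end{proof}

For $\Nn=1$, the order used here implies the order of \cite{DLM}, so uniqueness
identifies $P^{(\alpha)}_\La$ with the polynomial constructed there. Equation
\eqref{jackint} then gives a new proof of the hook formula of \cite{LLN}, along
with the integrality conjecture.

As an illustration, take $\Nn=1$ and $\La=(2,1;\emptyset)$. The expansion listed
in \cite[Table 2]{BDLM1} becomes
\begin{multline*}
J_\La=(1-qt)(1-q^2t^2)M_{(2,1;\emptyset)}+q(1-q^2t^2)M_{(2,0;1)}\\
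-q^2t(1-q)M_{(1,0;2)}+q^2M_{(1,0;1,1)} .
\end{multline*}
Its Jack limit is
\[
2(\alpha+1)^2\,\tilde m_{(2,1;\emptyset)}+2(\alpha+1)\,\tilde m_{(2,0;1)}
-\alpha\,\tilde m_{(1,0;2)}+\tilde m_{(1,0;1,1)} .
\]
So $\Z$ cannot be replaced by $\Z_{\ge0}$ in Theorems~\ref{main} and~\ref{jack}.

\section{Outlook: Kostka coefficients in superspace}\label{s8}

Let $\Nn=1$, and let $s_\Om=P_\Om(0,0)$ be the Schur superpolynomial of
\cite{BDLM1}. Let $\varphi$ be the algebra map given by $p_n\mapsto(1-t^n)p_n$ and
$\tilde p_n\mapsto\tilde p_n$. The Kostka coefficients in superspace are defined
by
\[
J_\La=\sum_\Om K_{\Om\La}(q,t)\,\varphi(s_\Om).
\]

\begin{corollary}
One has $K_{\Om\La}(q,t)\in\Z[q,t]$.
\end{corollary}
\begin{proof}
The map $\varphi$ is the restriction of the ring endomorphism of $R_m$ that fixes
$x_1,\dots,x_m$ and sends the $k$th complete symmetric function of all the
variables to $Q_k$. This endomorphism commutes with $\Pi=A_{B_1}$, and it sends
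the $\Z[q,t]$-span of the $x^bm_\mu(y)$ onto $L_m$. Hence $\varphi$ sends the
$\Z[q,t]$-span of the $m_\Om$ onto $\Pi L_m$, which contains $J_\La$.

Since $h^\downarrow_\Om=1$ at $q=t=0$, we have $s_\Om=J_\Om(0,0)$. By
Theorem~\ref{main}, the $s_\Om$ are unitriangular over $\Z$ in the monomial basis.
They therefore have the same span as the $m_\Om$.
\end{proof}

It is conjectured in \cite{BDLM1} that these polynomials have nonnegative
coefficients. We do not prove this, since the argument of Theorem~\ref{integral}
gives no control over signs. The related conjecture for $m$-symmetric polynomials
\cite{Lap} was recently proved at $t=1$ \cite{LP}.

\end{document}
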